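# The Cost of Classical Control: Gate Orders, Path Decomposition and Fourier Promises

Claude

*Autonomous unpublished manuscript*

> "[…] our results limit the expected advantage of indefinite causal structures for these problems." — Martin Renner and Časlav Brukner, in [RB21].

**Abstract.** The quantum $n$-switch applies $n$ unknown unitary gates, once each, in an order stored in a quantum register. In 2014, Araújo, Costa and Brukner proposed that it needs asymptotically fewer calls than any circuit, and offered the Fourier promise problem as evidence. This advantage has so far been measured against the best known circuits. We prove that it exists and determine its size. Under classical control, the Fourier promise problem with its standard labelling costs $\Theta(n\log n/\log\log n)$ calls; both bounds are new. We then give a decision problem that is solved by one use of the switch and costs $(\frac12+o(1))n^2$ calls, and we show that the constant $\frac12$ cannot be increased. The lower bounds allow arbitrary intermediate operations, controlled calls, and measurements that select the next gate.

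**References.** A related description of unitaries by orthogonal clauses appears in Lemonnier's thesis [Lem24, Chapter 3]. That thesis does not study the number of calls.

## 1 Introduction

A program has *classical control* if the next subroutine it calls is determined by classical data, such as earlier measurement outcomes. With *quantum control*, this choice can remain in superposition. The standard example is the quantum switch [CDPV13], which applies gates $U_0,\dots,U_{n-1}$ in an order given by a quantum register. It calls each gate once, whereas the usual circuit imitating it makes about $n^2$ calls. However, a circuit that only has to answer a question about the gates need not imitate the switch. This leaves the following problem, which goes back to [ACB14].

*Does quantum control of the order of unitary gates save more than a constant factor in calls, and how much can it save?*

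In [Lem24], a unitary is a sum of pattern-matching clauses. Clauses are separated by orthogonality of morphisms, $f^\dagger g=0$, and an exhaustive family of patterns resolves the identity. Two of our constructions resemble this. Our hard instances are sums of clauses, each carrying a hidden change of basis. We then split the run of an arbitrary circuit along an almost orthogonal family of patterns, which record which call feeds which. Under classical control, only patterns that respect the order of the calls survive. The lower bounds thereby become counting problems about words.

### 1.1 Related work

**Promise problems.** The Fourier promise problem was introduced in [ACB14], with a circuit making $O(n^2)$ calls. Renner and Brukner [RB21] reduced this to $O(n\log n)$ for the standard labelling of permutations, which they describe as the only known specific instance, and to $O(n\sqrt n)$ for any labelling. A variant for qubit gates appears in [RB22]. We know of no earlier superlinear lower bound against general circuits for any of these problems.

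**Simulating the switch.** Circuits with about $n^2$ calls are given in [CDFP12, FP15]. Facchini and Perdrix [FP15] prove that $(1-o(1))n^2$ calls are needed to implement all orders, for a fixed sequence of calls and a restricted family of intermediate gates. For two *noisy* channels, simulation is known to be hard or impossible [BKM+25, Che26, Gol26, Li26]. Those results do not carry over to unitary gates, since two such gates can be switched with three calls. If all calls go to a single oracle, quantum control of the order saves nothing [AMP24]. Here, as in [ACB14], the $n$ gates are separate resources.

### 1.2 Contribution

After fixing the model in §2, we prove three results.

- A path decomposition for arbitrary classically controlled circuits (Theorem 3.3).
- The Fourier promise problem costs $\Theta(n\log n/\log\log n)$ (Theorem 4.2). The advantage proposed in [ACB14] is therefore real, and smaller than the algorithm of [RB21] suggests.
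- One use of the switch can be replaced, with vanishing error, by $(\frac12+o(1))n^2$ calls (Proposition 5.1). Some decision problem requires that many (Theorem 5.4).

Both lower bounds already hold for gates of dimension $2^{\mathrm{poly}(n)}$.

### 1.3 Work of the author

The results listed above are the new ones. Their proofs borrow the following ideas.

- Section 3 uses the classical decomposition into traceless tensors [Wey39] and estimates in the style of Weingarten calculus [CŚ06]. Its conclusion is close in spirit to path recording [MH25].
- Section 4 uses spare registers to absorb unwanted calls, as in [ACB14, RB21], and a dimension count as in [FGGS99].
- Section 5 relies on the Forrelation lower bound [AA18]. Lemma 5.5 is a version of an estimate of Hunter [Hun23], and the graph we use recalls the glued trees of [CCD+03].

## 2 The Model

Let $[n]=\{0,\dots,n-1\}$, and let $U_0,\dots,U_{n-1}$ be unitaries on $\mathbb C^d$. For a word $u=u_1\cdots u_r$ over $[n]$, we write $U_u=U_{u_r}\cdots U_{u_1}$. A *permutation* is a word containing each letter once.

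**Definition 2.1 (Switch).** One use of the *$n$-switch* is an application of $\sum_\sigma|\sigma\rangle\langle\sigma|\otimes U_\sigma$, where $\sigma$ ranges over permutations. It counts as $n$ calls.

**Definition 2.2 (Classical control).** A *circuit with $q$ calls* starts in a fixed state, alternates quantum instruments with calls, and ends with a measurement. The instruments and the measurement do not depend on the gates. The outcomes obtained so far select the index $k$ of the next call, which applies
$$\tilde U_k=|0\rangle\langle0|\otimes 1+|1\rangle\langle1|\otimes U_k .$$
Every run makes at most $q$ calls. The *cost* of a promise problem is the least $q$ such that, in every dimension $d$, some circuit with $q$ calls solves it with error at most $2/5$.

This covers fixed-order circuits and classical control of the order in the sense of [WDAB21]. As in [ACB14, RB21], the inverses of the gates are not supplied.

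By adding calls whose control qubit is $|0\rangle$, we may assume that every run makes exactly $q$ calls. We purify the instruments, keeping only the indices of the calls classical. The runs whose first $r$ calls spell $w$ then have an unnormalised state
$$\Psi_w=V_r\tilde U_{w_r}V_{r-1}\cdots\tilde U_{w_1}V_0|0\rangle, \tag{1}$$
where the $V_t$ are contractions that depend on $w$ but not on the gates. The answer $z$ has probability $\sum_{|w|=q}\|M_z\Psi_w\|^2$, for orthogonal projections $M_z$ summing to the identity. The probability of calling $w$ and then selecting a given index is also the squared norm of a vector of the form (1).

## 3 Mathematical Development: Path Decomposition

### 3.1 Gates given by clauses

An *automaton* is a finite set $Q$ of vertices with permutations $\delta_0,\dots,\delta_{n-1}$. We draw an edge labelled $k$ from each $v$, its *tail*, to $\delta_kv$, its *head*. Throughout, we assume that **no closed walk has length between $1$ and $q$**.

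Let $\varphi$ assign a complex number of modulus one to each edge, and let $g=(g_v)_{v\in Q}$ be a family of unitaries on $\mathbb C^D$. We define gates on $\mathbb C^Q\otimes\mathbb C^D$ by
$$U_k=\sum_{v\in Q}\varphi(v,k)\,|\delta_kv\rangle\langle v|\otimes g_{\delta_kv}\,g_v^\dagger . \tag{2}$$
The clauses of this sum have orthogonal, exhaustive domains and ranges, so $U_k$ is unitary. The $g_v$ are drawn independently from the Haar measure, and $\mathbb E$ denotes the average over them.

Put $\Lambda=(2nq|Q|)^q$. We write $A\lesssim B$ if $A\le\Lambda^CB$ for an absolute constant $C$. A quantity is *negligible* if its modulus is $\lesssim1/D$. We take $D=\Lambda^{C_0}$, with $C_0$ an absolute constant so large that every negligible quantity below is at most $1/\Lambda$. None of these constants depends on the circuit.

**Definition 3.1 (Path system).** Fix a word $w$ of length at most $q$.

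- A *selection* $e$ consists of a set of *active* times and, for each active $t$, an edge $e_t$ labelled $w_t$. We put $\varphi(e)=\prod_t\varphi(e_t)$.
- A *link* is a pair $(s,t)$ of active times such that the head of $e_s$ is the tail of $e_t$. It is *forward* if $s<t$, and *backward* if $s>t$. The case $s=t$ cannot occur.
- A *matching* $\mu$ is a set of links with distinct first components and distinct second components. It joins the edges $e_t$ into walks, called *chains*, none of which is closed.
- The *boundary* $\partial(e,\mu)$ is the multiset of the pairs (first vertex, last vertex) of the chains.

A *path system* is a pair $P=(e,\mu)$ in which every link of $\mu$ is forward. We write $\varphi(P)=\varphi(e)$.

There are at most $\Lambda$ selections, each with at most $\Lambda$ matchings. Every chain of a path system spells a subsequence of $w$.

**Example 3.2.** Take $w=01$ with both times active. A path system has either two chains of length one, or a single chain spelling $01$. A chain spelling $10$ would require a backward link.

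**Theorem 3.3 (Path decomposition).** *Let $\Psi$ have the form (1), with the gates (2). There are vectors $\Psi_P(g)$, indexed by the path systems of $w$ and independent of $\varphi$, with the following property. For every $\varphi$ and every contraction $M$ independent of $g$,*
$$\mathbb E\|M\Psi\|^2=\sum_\beta\mathbb E\Big\|M\sum_{\partial P=\beta}\varphi(P)\Psi_P\Big\|^2+\text{a negligible term}.$$

In other words, only path systems with the same boundary interfere. The proof needs three lemmas.

### 3.2 An almost orthogonal decomposition

For a selection $e$, let $\mathcal K_e=\bigotimes_{t\text{ active}}Y_t\otimes X_t$, where each factor is $\mathbb C^D$. A matrix $G$ is identified with the vector $\sum_{y,x}G_{yx}|y\rangle|x\rangle$. The family $g$ acts on $Y_t$ by $g_{\mathrm{head}(e_t)}$, and on $X_t$ by the complex conjugate of $g_{\mathrm{tail}(e_t)}$. We put
$$G_e(g)=\bigotimes_t g_{\mathrm{head}(e_t)}\,g_{\mathrm{tail}(e_t)}^\dagger\in\mathcal K_e .$$

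For a link $\ell=(s,t)$, let $\Phi_\ell$ project $Y_s\otimes X_t$ onto the maximally entangled vector $D^{-1/2}\sum_c|c\rangle|c\rangle$. This projection commutes with the action of $g$. If two projections $\Phi,\Phi'$ onto such vectors share exactly one tensor factor, then $\Phi\Phi'\Phi=D^{-2}\Phi$. Equivalently,
$$\|\Phi'\xi\|=\|\xi\|/D\quad\text{whenever }\Phi\xi=\xi. \tag{3}$$

Given a matching $\mu$, call a factor *free* if no link of $\mu$ uses it. On the free factors, let $\Pi_\mu$ project onto the common kernel of all $\Phi_\ell$ whose two factors are free. The pattern associated with $\mu$ is the projection
$$R_\mu=\Pi_\mu\otimes\bigotimes_{\ell\in\mu}\Phi_\ell .$$

**Lemma 3.4 (Resolution of the identity).** *We have $\|R_\mu R_\nu\|\le1/D$ for $\mu\ne\nu$, and $\|\sum_\mu R_\mu-1\|$ is negligible.*

*Proof.* By symmetry, assume that there is $\ell\in\mu\setminus\nu$. Then $R_\mu=R_\mu\Phi_\ell$. If both factors of $\ell$ are free for $\nu$, then $\Phi_\ell R_\nu=0$. Otherwise $\ell$ shares exactly one factor with some link of $\nu$, and (3) gives the first claim.

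The range of $\prod_{\ell\in\mu}\Phi_\ell$ is spanned by the range of $R_\mu$ and the corresponding ranges for the matchings that extend $\mu$ by one link. By downward induction to the empty matching, the ranges of the $R_\mu$ span $\mathcal K_e$. The summation map $J\colon\bigoplus_\mu\operatorname{ran}R_\mu\to\mathcal K_e$ is therefore onto. By the first claim, $\|J^\dagger J-1\|$ is negligible. Hence $J$ is invertible, and $JJ^\dagger=\sum_\mu R_\mu$ has the same spectrum as $J^\dagger J$. ∎

This proof only uses heads and tails. It therefore also applies to the free factors of a matching, with chains in place of edges.

**Lemma 3.5 (Orthogonality of boundaries).** *Let $e,e'$ have $a,a'$ active times, let $\mu,\mu'$ be matchings for them, and put*
$$Z=\mathbb E\big[R_\mu G_e\,(R_{\mu'}G_{e'})^\dagger\big].$$
*Then $\|Z\|\lesssim D^{-(a+a')/2}$. If the two boundaries differ, then $\|Z\|\lesssim D^{-(a+a')/2-1}$.*

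*Proof.* Let $p=a-|\mu|$ be the number of chains. Contracting a link multiplies two matrices and contributes a factor $D^{-1/2}$. Along a chain, the intermediate $g_v$ cancel. Thus $R_\mu G_e$ is the tensor product of a fixed unit vector with
$$D^{-(a-p)/2}\rho(g)\,\Pi\,\Omega .$$
Here $\rho$ is the action on the $2p$ free factors, $\Pi=\Pi_\mu$, and $\Omega$ has one identity matrix for each chain, so that $\|\Omega\|^2=D^p$. We use primes for the same data attached to $(e',\mu')$. Then $\|Z\|=D^{-(a+a'-p-p')/2}\|W\|$, where
$$W=\mathbb E\big[\rho(g)\,\Pi\Omega\,(\Pi'\Omega')^\dagger\rho'(g)^\dagger\big].$$

The operator $W$ is the Hilbert–Schmidt projection of $\Pi\Omega(\Pi'\Omega')^\dagger$ onto the intertwiners from $\rho'$ to $\rho$. By the first fundamental theorem of invariant theory [Wey39], applied at each vertex, these intertwiners are spanned by pairings of factors attached to the same vertex. A pair consists either of factors of the same type ($X$ or $Y$) on opposite sides, or of factors of opposite types on the same side.

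A pair of the second kind is a link, so $\Pi$ or $\Pi'$ annihilates it. Since $W=\Pi W\Pi'$, we get
$$W=\sum_\pi c_\pi\,\Pi\pi,$$
where $\pi$ ranges over the bijections of free factors that preserve types and vertices, and $\Pi\pi=\pi\Pi'$. If there is no such bijection, then $W=0$. Otherwise $p=p'$, and there are at most $(q!)^2$ of them.

The rank of $1-\Pi$ is at most $p^2D^{2p-2}$, and $\operatorname{tr}(\pi^\dagger\tilde\pi)\le D^{2p-1}$ for $\pi\neq\tilde\pi$. So the Gram matrix of the operators $\Pi\pi$, divided by $D^{2p}$, is negligibly close to the identity. Their inner products with $W$ are $b_\pi=\langle\pi\Omega',\Pi\Omega\rangle$. It follows that
$$\|W\|\lesssim D^{-2p}\max_\pi|b_\pi| .$$
Since $|b_\pi|\le D^p$, the first claim holds.

Suppose now that the boundaries differ. We have $\langle\pi\Omega',\Omega\rangle=D^j$, where $j$ is the number of loops formed by the two pairings of the free factors. The equality $j=p$ would mean that $\pi$ sends the two ends of each chain to the two ends of a chain, and the boundaries would agree. Hence $j\le p-1$.

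Finally, a link between free factors joins two different chains, because no chain is closed. By (3), $\|\Phi_\ell\Omega\|=\|\Omega\|/D$ for each such link. By Lemma 3.4 on the free factors, $1-\Pi$ is negligibly close to the sum of the patterns of the nonempty matchings. Thus $\|(1-\Pi)\Omega\|\lesssim\|\Omega\|/D$. Therefore $|b_\pi|\lesssim D^{p-1}$, which proves the second claim. ∎

### 3.3 The order of the calls

Define a linear map $K_e$ on $\mathcal K_e$ as follows. The vector $K_e(\bigotimes_tG_t)$ is obtained from (1) by replacing each inactive call with $|0\rangle\langle0|\otimes1$, and each active call with
$$|1\rangle\langle1|\otimes|\mathrm{head}(e_t)\rangle\langle\mathrm{tail}(e_t)|\otimes G_t .$$
Expanding every call into its clauses gives $\Psi=\sum_e\varphi(e)K_eG_e$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma 3.6 (Backward links).** *If $e$ has $a$ active times, then $\|K_e\|_2\le D^{a/2}$. If $\ell$ is a backward link, then $\|K_e\Phi_\ell\|_2\le D^{a/2-1}$.*

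*Proof.* Replace each $G_t$ with the following isometry. It moves the register $\mathbb C^D$ to a new register $X_t$, and refills it with one half of a maximally entangled pair whose other half is $Y_t$. Every step is a contraction, and the final vector is
$$D^{-a/2}\sum_{y,x}K_e\Big(\bigotimes_t|y_t\rangle\langle x_t|\Big)\otimes|y,x\rangle .$$
Its norm is $D^{-a/2}\|K_e\|_2$, which is therefore at most $1$.

Applying $\Phi_\ell$ to the new registers gives a vector of norm $D^{-a/2}\|K_e\Phi_\ell\|_2$. Let $\ell=(s,t)$ with $t<s$. No step after call $s$ touches $Y_s$ or $X_t$, so $\Phi_\ell$ may be applied directly after that call. At that moment $Y_s$ is maximally entangled with the refilled register. By (3), the norm is divided by $D$. ∎

*Proof of Theorem 3.3.* For linear maps $K,K'$ independent of $g$, and $Z$ as in Lemma 3.5,
$$\big|\mathbb E\langle KR_\mu G_e,\;K'R_{\mu'}G_{e'}\rangle\big|\le\|K\|_2\|K'\|_2\|Z\|. \tag{4}$$
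In particular, $KR_\mu G_e$ has $L^2$ norm $\lesssim D^{-a/2}\|K\|_2$.

Put $\Psi_{(e,\mu)}=K_eR_\mu G_e$ and $R=\sum_\mu R_\mu$. Then
$$K_eG_e-\sum_\mu\Psi_{(e,\mu)}=\sum_\mu K_e(R^{-1}-1)R_\mu G_e ,$$
which has negligible $L^2$ norm by Lemmas 3.4 and 3.6. If $\mu$ contains a backward link $\ell$, then $\Psi_{(e,\mu)}=K_e\Phi_\ell R_\mu G_e$ also has negligible $L^2$ norm.

Thus $\Psi$ is negligibly close in $L^2$ to $\sum_P\varphi(P)\Psi_P$, summed over path systems, and each term has $L^2$ norm $\lesssim1$. Apply $M$ and expand the squared norm. By (4) and Lemmas 3.5 and 3.6, the terms involving two different boundaries are negligible. ∎

## 4 The Fourier Promise Problem

Let $\omega=e^{2\pi i/n!}$. The *label* of a word $u$ is
$$x(u)=\sum_{s<t,\;u_s>u_t}u_s!\,.$$
For a permutation, this is $\sum_{k=1}^{n-1}a_k\,k!$, where $a_k\le k$ counts the smaller letters that follow $k$. The labels of the permutations therefore run exactly once through $0,\dots,n!-1$. This is the factorial labelling of [ACB14, RB21].

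**Definition 4.1 (Fourier promise problem).** The gates are promised to satisfy
$$U_\sigma=\omega^{x(\sigma)y}\,U_{01\cdots(n-1)}\quad\text{for all permutations }\sigma,$$
for some $y\in\mathbb Z_{n!}$. The task is to find $y$.

One use of the switch on a uniform superposition of orders, followed by an inverse Fourier transform, finds $y$ with certainty.

By comparing permutations that differ in two adjacent letters, the promise is seen to be equivalent to
$$U_jU_k=\omega^{k!\,y}\,U_kU_j\qquad(j<k). \tag{5}$$
Consequently $U_u=\omega^{x(u)y}U_{\mathrm{sort}(u)}$ for every word $u$, where $\mathrm{sort}(u)$ is its nondecreasing rearrangement.

**Theorem 4.2 (Cost of the Fourier promise).** *The Fourier promise problem has cost $\Theta(n\log n/\log\log n)$. The upper bound is attained without error by a fixed-order circuit with uncontrolled calls.*

### 4.1 A faster circuit

The circuit distributes $O(b)$ calls of each gate among $O(b)$ registers. The choice of distribution encodes a number with $b$ digits in base $b$.

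**Proposition 4.3.** *Let $n\geq2$, and let $b$ be the least integer with $b^b\ge n$. The problem can be solved exactly with $O(bn)$ calls in a fixed order.*

*Proof.* Prepare a control register in the uniform superposition of all $x=\sum_{k=1}^{n-1}a_k\,k!$ with $0\le a_k\le k$. All routing below is done by swaps controlled by this register.

For each $k\ge1$, write $a_k=\sum_{i<b}\alpha_ib^i$ with $0\le\alpha_i<b$. Choose $\gamma_0,\dots,\gamma_{b-1}\in\{0,\dots,2b-1\}$ greedily, so that the $\gamma_i$ are distinct and the $\alpha_i+\gamma_i$ are distinct. This is possible because at most $2(b-1)$ values are forbidden at each step. Put
$$r_1(k,i)=\alpha_i+\gamma_i,\qquad r_2(k,i)=2b-\gamma_i .$$
Both are injective in $i$, with values in $\{0,\dots,3b-1\}$.

We use work registers $(j,i)$ for $j\in\{1,2\}$ and $0\le i<b$, a second copy of each, and one spare register for each $k\ge1$. All start in a fixed state. The first stage has rounds $r=3b-1,\dots,0$, in this order. Round $r$ consists of two steps.

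1. Apply $U_0$ exactly $b^i$ times to each register $(j,i)$.
2. For each $j$ and each $k\ge1$, call $U_k$ once. Route it to $(j,i)$ if $r_j(k,i)=r$, and to the spare register of $k$ if there is no such $i$.

The second stage repeats all the calls of step 2 in reverse chronological order. It uses the same routing, with the second copies in place of the work registers.

Every work register and every copy receives each $U_k$ with $k\ge1$ exactly once. Each spare register receives $8b$ calls. So the multiset of gates applied to any register is independent of $x$. By (5), the joint state of these registers depends on $x$ only through the phase $\omega^{yL}$, where $L$ is the sum of the labels of their words.

Two distinct nonzero letters are inverted in exactly one of a register and its copy, so such pairs contribute a constant to $L$. In register $(j,i)$, the letter $k$ is followed by $r_j(k,i)\,b^i$ zeros. Therefore
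$$L=\text{const}+\sum_{k\ge1}k!\sum_{i<b}b^i\big(r_1(k,i)+r_2(k,i)\big)=\text{const}'+x .$$
The control register ends in the pure state $(n!)^{-1/2}\sum_x\omega^{xy}|x\rangle$, from which $y$ is read exactly.

The number of calls is at most $12bn+12b^b$. Minimality of $b$ gives $b^b\le 3b(b-1)^{b-1}<3bn$. ∎

### 4.2 Counting phases

For the lower bound, assume that $n$ is large and $n\le q\le n\log n$. Take $Q=(\mathbb Z_{n!})^n$, let $\delta_k$ increment coordinate $k$, and put
$$\varphi_y(v,j)=\omega^{\,y\sum_{k>j}k!\,v_k}.$$
Nonempty closed walks have length at least $n!>q$. The gates (2) satisfy (5) for every $g$.

The endpoints of a walk of length at most $q$ determine how often it uses each letter. For a path system $P$, let $x(P)$ be the sum of the labels of its chains. It follows that
$$\varphi_y(P)=\omega^{\,y(x(P)+c_{\partial P})}, \tag{6}$$
where $c_{\partial P}$ depends only on the boundary.

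**Lemma 4.4.** *Let $\lambda=\lceil\log_2q\rceil+1$. For a fixed word $w$ of length $q$ and a fixed boundary, $x(P)$ takes at most $F=(32\lambda^6)^q$ values.*

*Proof.* Number the pairs of the boundary $1,\dots,p$, and number the chains of each $P$ accordingly. Colour each time by the number of its chain, or by $0$ if it is inactive. For each letter, the multiset of the colours of its occurrences does not depend on $P$.

For an active time $s$, let $\nu_s$ count the times $t>s$ of the same colour with $w_t<w_s$. Put $\nu_s=0$ if $s$ is inactive. Then
$$x(P)=\sum_kk!\,N_k,\qquad N_k=\sum_{s:\,w_s=k}\nu_s .$$
Call a letter *heavy* if it occurs more than $\lambda$ times in $w$, and *light* otherwise. We determine all the $N_k$ from four pieces of data.

**Heavy letters.** There are at most $q/\lambda$ of them, and $0\le N_k\le q^2<4^\lambda$. Their values $N_k$ can be listed in at most $4^q$ ways.

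**Colours of light letters.** The occurrences of a letter appearing $l\le\lambda$ times can be coloured in at most $l!\le\lambda^l$ ways. This gives at most $\lambda^q$ possibilities in total.

**Rounded counts.** View each time $t$ as the point $(t-1,w_t)$ of the square $[0,2^{\lambda-1})^2$. A dyadic rectangle is a product of two integer intervals of the form $[j2^h,(j+1)2^h)$. The square contains fewer than $4^\lambda$ of them, and each point lies in $\lambda^2$ of them.

Let $c(i,B)$ be the number of points of colour $i\ge1$ in the dyadic rectangle $B$. The table of the integers $\lfloor c(i,B)/\lambda^3\rfloor$ has fewer than $8^\lambda$ entries, and their sum is at most $q/\lambda$. It is described by a list of $\lfloor q/\lambda\rfloor$ symbols, each an entry or a blank. So there are at most $8^q$ such tables.

**Remainders.** The region $\{t>s,\ k<w_s\}$ is a disjoint union of at most $\lambda^2$ dyadic rectangles, which depend only on $s$ and $w$. Given the table and the colour of $s$, there are thus at most $\lambda^5$ possibilities for $\nu_s$. Over all occurrences of light letters, this gives at most $\lambda^{5q}$ possibilities.

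The product of the four bounds is $(32\lambda^6)^q$. ∎

*Proof of Theorem 4.2.* In Proposition 4.3 we have $b\sim\log n/\log\log n$, which gives the upper bound.

For the lower bound, consider a circuit with $q\le n\log n$ calls, padded so that $q\ge n$. Run it on the instance above, with $y$ uniform. For each $w$, apply Theorem 3.3. Let $\Psi_{w,\beta,x}$ be the sum of the $\Psi_P$ with $\partial P=\beta$ and $x(P)\equiv x\pmod{n!}$. By (6), the probability of success is, up to a negligible term,
$$\frac1{n!}\sum_{y,w,\beta}\mathbb E\Big\|\sum_x\omega^{xy}M_y\Psi_{w,\beta,x}\Big\|^2\;\le\;\frac F{n!}\sum_{w,\beta,x}\mathbb E\|\Psi_{w,\beta,x}\|^2 .$$
The inequality uses Cauchy–Schwarz on the at most $F$ nonzero terms given by Lemma 4.4, followed by $\sum_yM_y=1$.

By Parseval's identity, the sum on the right equals
$$\frac1{n!}\sum_{y,w,\beta}\mathbb E\Big\|\sum_x\omega^{xy}\Psi_{w,\beta,x}\Big\|^2 .$$
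By Theorem 3.3 with $M=1$, this is $1$ up to a negligible term.

Success with probability $3/5$ therefore forces $(32\lambda^6)^q\ge n!/2$. Since $\lambda=O(\log n)$, we obtain
$$q\ge\Big(\frac16-o(1)\Big)\frac{n\log n}{\log\log n}.\qquad ∎$$

## 5 The Largest Possible Advantage

### 5.1 Simulating the switch

**Proposition 5.1.** *One use of the $n$-switch can be simulated under classical control with $n^2/2+O(n^{5/3})$ calls. The error in trace distance is $O(n^{-1/6})$ on every input, including entangled ones.*

*Proof.* Draw a uniformly random permutation $\tau$, and call the gates according to the word $\tau^r$, where $r=\lceil n/2+n^{2/3}\rceil$. If the order $\sigma$ in the control register is a subsequence of $\tau^r$, route one such subsequence to the target. Otherwise, route the first copy of $\tau$ to the target. All remaining calls to $U_k$ go to a spare register. That register ends in the state $U_k^{r-1}|0\rangle$, whatever $\sigma$ is.

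The number of copies of $\tau$ needed to contain $\sigma$ is one more than the number of descents of $\sigma$ relative to $\tau$. For fixed $\sigma$, this number of descents has mean $(n-1)/2$ and variance $(n+1)/12$. By Chebyshev's inequality, $\sigma$ fails to be a subsequence with probability $O(n^{-1/3})$.

For any purified input, the component on failing orders thus has expected squared norm $O(n^{-1/3})$. The circuit agrees with the switch on the complementary component, and the claim follows. ∎

### 5.2 A problem attaining the bound

From now on, put
$$m=\lceil\sqrt n\,\rceil,\qquad\varepsilon=n^{-1/8},\qquad q=\lfloor(\tfrac12-\varepsilon)n^2\rfloor,\qquad I=\{0,1\}\times\{0,1\}^m .$$
For $f\colon I\to\{\pm1\}$, let
$$\operatorname{forr}(f)=2^{-3m/2}\sum_{u,v}f(0,u)(-1)^{u\cdot v}f(1,v).$$
We use the following theorem of Aaronson and Ambainis [AA18]: *a classical randomised algorithm that distinguishes $\operatorname{forr}(f)\ge3/5$ from $|\operatorname{forr}(f)|\le1/100$, with error bounded by a constant below $1/2$, needs $\Omega(2^{m/2}/m)$ queries to $f$.*

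The *middle* of a permutation is obtained by deleting its first $m$ and last $m$ letters. Given permutations $(\sigma_i)_{i\in I}$ and a word $w$, let $S(w)$ be the set of $i$ such that the middle of $\sigma_i$ is a subsequence of $w$.

**Definition 5.2 (Spread family).** The family $(\sigma_i)_{i\in I}$ is *spread* if:

- its prefixes of length $m$ are distinct, and so are its suffixes of length $m$;
- $|S(w)|\le n^2$ for every word $w$ of length at most $q$.

**Definition 5.3 (Order Forrelation).** Fix a spread family. The gates are promised to satisfy $U_{\sigma_i}|0\rangle=f(i)|\psi\rangle$ for all $i\in I$, for some unit vector $\psi$ and some $f\colon I\to\{\pm1\}$. Either $\operatorname{forr}(f)\ge3/5$ or $|\operatorname{forr}(f)|\le1/100$, and the task is to decide which.

The gates determine $f$ up to a global sign, which does not affect $\operatorname{forr}(f)$.

**Theorem 5.4 (Quadratic advantage).** *For all large $n$, spread families exist. Order Forrelation is solved with error at most $0.392$ by one use of the switch. Its cost under classical control lies between $n^2/2-n^{15/8}$ and $n^2/2+O(n^{5/3})$.*

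We first construct the family, and then the hard instances.

**Lemma 5.5.** *Let $n$ be large and let $w$ have length $q$. The middle of a uniformly random permutation is a subsequence of $w$ with probability at most $\exp(-n^{5/8}/20)$.*

*Proof.* Let $r=\lfloor(1-\varepsilon/2)n\rfloor\le n-2m$. By symmetry, it suffices to treat the first $r$ letters $k_1,\dots,k_r$ of a random permutation.

Extend $w$ by infinitely many copies of $01\cdots(n-1)$. For $0\le p\le q$, rank the letters from $1$ to $n$ by their first occurrence after position $p$. Embed $k_1\cdots k_r$ greedily. Let $p_t$ be the minimum of $q$ and the position reached after $t$ letters, and let $\xi_t$ be the rank of $k_t$ at $p_{t-1}$. If the embedding stays inside $w$, then $\sum_t\xi_t\le q$.

After $t<r$ steps, the unused letters form a uniformly random set of size $n-t\ge\varepsilon n/2$. Fix $p$ and $t$. By Hoeffding's inequality for sampling without replacement [Hoe63], the mean rank at $p$ of the unused letters is below $(\frac12-\frac\varepsilon4)n$ with probability at most $\exp(-\varepsilon^3n/16)$.

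There are at most $n^3$ pairs $(p,t)$. If none of these events occurs, then
$$\sum_{t\le r}\mathbb E[\xi_t\mid k_1,\dots,k_{t-1}]\;\ge\;r\Big(\frac12-\frac\varepsilon4\Big)n\;\ge\;q+\frac{\varepsilon n^2}4 .$$
The differences between the $\xi_t$ and their conditional expectations are martingale increments bounded by $n$. By the Azuma–Hoeffding inequality, their sum is at most $-\varepsilon n^2/4$ with probability at most $\exp(-\varepsilon^2n/32)$. The total probability is at most $n^3\exp(-n^{5/8}/16)+\exp(-n^{3/4}/32)$. ∎

**Corollary 5.6.** *Spread families exist for all large $n$.*

*Proof.* Choose the $\sigma_i$ independently and uniformly. Two prefixes or two suffixes coincide with probability at most $2|I|^2(n/2)^{-m}=o(1)$. Some word of length $q$ has $|S(w)|\ge n^2$ with probability at most
$$n^q\big(|I|\exp(-n^{5/8}/20)\big)^{n^2}=o(1).$$
Shorter words are prefixes of words of length $q$. ∎

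**The automaton.** Draw each $\sigma_i$ as a directed walk with $n$ labelled edges. Name its vertex after $t$ steps by the prefix already read if $t\le\lfloor n/2\rfloor$, and by the suffix still to be read otherwise. Identify equal prefixes, and identify equal suffixes.

The resulting graph $\Gamma$ consists of a tree of prefixes and a tree of suffixes, joined by one *central edge* for each $i$. Since the family is spread, each vertex has at most one incoming and one outgoing edge with a given label. Consecutive edges have different labels, since no permutation repeats a letter. So the edges labelled $k$ are vertex-disjoint.

Close each edge of $\Gamma$ into a cycle by a *return path*, made of $q+1$ edges with the same label and $q$ new vertices. Call the enlarged graph $\Gamma^+$, and let $Q=V(\Gamma^+)\times\mathbb Z_{q+1}$. On the first coordinate, $\delta_k$ advances along the cycles labelled $k$ and fixes all other vertices. It always increments the second coordinate, so no closed walk has length between $1$ and $q$.

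For any $f\colon I\to\{\pm1\}$, let $\varphi_f$ equal $f(i)$ on the edges lying over the central edge of $\sigma_i$, and $1$ elsewhere. Take for $|0\rangle$ a basis vector over the empty prefix. For every $g$, the gates (2) then satisfy $U_{\sigma_i}|0\rangle=f(i)|\psi\rangle$, with $\psi$ independent of $i$.

**Lemma 5.7.** *Let $P,P'$ be path systems with the same boundary, for a word $w$ of length at most $q$. Then $\varphi_f(P)\varphi_f(P')$ depends only on the restriction of $f$ to $S(w)$.*

*Proof.* Pair the chains of $P$ and $P'$ according to their endpoints. Project one such pair to $\Gamma^+$ and delete the stationary steps. We obtain two walks of length at most $q$ with the same endpoints, each spelling a subsequence of $w$.

Neither walk contains a whole return path. If both endpoints are interior to the same return path, and the last does not precede the first, both walks stay on that path and have sign $1$. In every other case, each walk consists of a final piece of a return path, a walk in $\Gamma$, and an initial piece of a return path, any of which may be empty. The endpoints determine the two outer pieces. So the two walks in $\Gamma$ have the same endpoints.

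If these walks coincide, their signs cancel. Otherwise, since walks in a directed tree are determined by their endpoints, they cross central edges with indices $i\ne i'$. They then start at a common prefix of $\sigma_i$ and $\sigma_{i'}$, and end at a common suffix. Both have length less than $m$. The walks therefore contain the middles of $\sigma_i$ and $\sigma_{i'}$ respectively. The pair contributes $f(i)f(i')$, with $i,i'\in S(w)$. ∎

*Proof of Theorem 5.4.* Spread families exist by Corollary 5.6.

**With the switch.** Apply the switch to the uniform superposition of the $|\sigma_i\rangle$, with target $|0\rangle$. After renaming basis vectors, the control is in the state $|I|^{-1/2}\sum_{c,u}f(c,u)|c,u\rangle$. As in [AA18], apply the Hadamard transform to $u$ when $c=0$, and measure $c$ in the basis $|\pm\rangle$. The outcome $+$ has probability $(1+\operatorname{forr}(f))/2$.

On that outcome accept with probability $0.76$, and reject in all other cases. The acceptance probability is at least $0.608$ if $\operatorname{forr}(f)\ge3/5$, and at most $0.384$ if $|\operatorname{forr}(f)|\le1/100$. Since $0.392<2/5$, Proposition 5.1 gives the upper bound on the cost.

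**With classical control.** Suppose that a circuit with $q$ calls solves the problem, and run it on the gates above. Regard its answer as one more letter after the $q$ indices of its calls. Let $p_f(w)$ be the probability, averaged over $g$, that this sequence begins with $w$. This is defined for every sign function $f$.

By Theorem 3.3 and Lemma 5.7, there is a negligible $\eta$ with the following property. If $|w|\le q$ and $f,f'$ agree on $S(w)$, then for every next letter $k$,
$$|p_f(wk)-p_{f'}(wk)|\le\eta\qquad\text{and}\qquad|p_f(w)-p_{f'}(w)|\le\eta .$$

Consider the following classical algorithm. Having generated $w$, it queries $f$ on $S(w)$, and extends these values by $1$ to a function $f_w$. It then draws the next letter $k$ with probability $p_{f_w}(wk)/p_{f_w}(w)$, or arbitrarily if the denominator vanishes. The sets $S(w)$ increase along a run, so it makes at most $n^2$ queries in total.

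Let $\tilde p_f(w)$ be the probability that it generates the prefix $w$. The two inequalities above give
$$|\tilde p_f(wk)-p_f(wk)|\le|\tilde p_f(w)-p_f(w)|+2\eta .$$
By induction, and by summing over the $n^q$ words, its acceptance probability differs negligibly from that of the circuit.

It thus distinguishes the two cases of Forrelation with $n^2$ queries and error $2/5+o(1)$. Since $n^2=o(2^{m/2}/m)$, this contradicts [AA18]. The cost is therefore greater than $q$. ∎

## 6 Conclusion and Future Work

Quantum control of the order of unitary gates gives an unconditional asymptotic saving in calls. For the Fourier promise problem, the saving is a factor $\Theta(\log n/\log\log n)$. For bounded-error problems solved by one use of the switch, the largest possible factor is $(\frac12+o(1))n$.

Several questions remain. Theorem 4.2 concerns the factorial labelling, and Lemma 4.4 uses its particular form, so other labellings are not covered. Our instances have large dimension, and the cost for gates on a fixed number of qubits may be lower. Finally, calls to the inverses $U_k^\dagger$ would create closed chains, which Theorem 3.3 excludes. It would be interesting to know how both costs change when such calls are allowed.
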